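\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\ls}{\lambda_{n-s}}
\newcommand{\Ran}{\mathcal{R}}

\title{Minimax tuning of the ADMM algorithm for distributed quadratic programming with arbitrary Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the exact worst-case convergence factor of the relaxed alternating direction method of multipliers (ADMM) on equality-constrained and distributed quadratic programs whose Hessians are known only through a lower and an upper bound. The factor is then minimized over all positive step-sizes and relaxation parameters, for every network and condition number. Earlier exact tuning rules required the Hessian to be proportional to the constraint weights and restricted the relaxation parameter. For general smooth strongly convex objectives, we prove that distributed ADMM needs only $O(\sqrt{\kappa\chi}\log(1/\varepsilon))$ iterations, where $\kappa$ and $\chi$ are the condition numbers of the objective and of the graph. When $\kappa$ is large, we also find its exact minimax factor on this class for each fixed relaxation parameter in $[1,2)$.
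\end{abstract}

\section{Introduction}

Estimation, control and learning over networks often lead to problems in which agents minimize a sum of private costs while talking only to their neighbors. The ADMM algorithm~\cite{Boyd} is a standard tool for such problems. Its speed depends strongly on a step-size $\rho$ and a relaxation parameter $\alpha$.

Teixeira, Ghadimi, Shames, Sandberg and Johansson~\cite[Theorem~4]{TGSSJ} gave explicit values of both parameters for quadratic programs with constraints $Ex+Fz=b$; see~\cite{TGSSJ2} for the journal version. Their theorem assumes that the Hessian $Q$ is a multiple of $E^\top E$, so that the iteration splits into independent blocks of size two. It asserts optimality only among relaxation parameters not exceeding the proposed one.

Less is known for other Hessians. The tight bounds in~\cite{GB,Nishihara} need $E$ to have full row rank, which fails on networks. Iutzeler et al.~\cite{Iutzeler} express the rate for $\alpha=1$ as a spectral radius and evaluate it on examples with identical Hessians. Erseghe~\cite{Erseghe} derives regions containing the eigenvalues, and Ma et al.~\cite{Ma} give a network-dependent bound that is attained on a special class of problems. Zhu and Ye~\cite{ZY} show that identical Hessians are the worst case for centralized consensus ADMM with a large step-size.

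For non-quadratic costs on graphs of bounded degree, the iteration bounds of Shi et al.~\cite{Shi} and of Makhdoumi and Ozdaglar~\cite{MO} are of order $\kappa\sqrt\chi+\chi$ and $\sqrt\kappa\,\chi$. Fran\c{c}a and Bento~\cite{FB} point out that the latter dependence on the graph is suboptimal, and obtain $\sqrt\chi$ for one canonical quadratic problem. The optimal order $\sqrt{\kappa\chi}$ is reached by specially designed accelerated methods~\cite{Scaman,Kovalev}. Exact worst-case rates have recently been found for gradient tracking~\cite{Tian}. We are not aware of corresponding results for distributed ADMM.

The aim of this paper is to remove both restrictions of~\cite{TGSSJ}. We only assume $\mu E^\top E\preceq Q\preceq LE^\top E$ and prove three results.
\begin{enumerate}
\item For every $\rho>0$ and $\alpha\ge1$, the slowest problem in the class has $Q=\mu E^\top E$ or $Q=LE^\top E$ (Theorem~\ref{thm:vertex}). This gives the exact worst-case factor.
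\item We minimize this factor over all $\rho>0$ and $\alpha>0$ (Theorem~\ref{thm:opt}). Even for $\mu=L$, the optimum can be strictly better than the rule of~\cite{TGSSJ}.
\item For smooth strongly convex objectives, we prove a global bound of order $\sqrt{\kappa\chi}$, and an exact rate when $\kappa$ is large (Theorem~\ref{thm:nonlinear}).
\end{enumerate}

The block polynomials and the use of Jury's test come from~\cite{TGSSJ}. Taking Rayleigh quotients in a quadratic eigenvalue problem is classical~\cite{TM}, but it loses the spectral gap here, because an eigenvector can mix agreement and disagreement directions. The main new step is a variance inequality that recovers the gap. For non-quadratic costs we use sector conditions as in~\cite{LRP}. The plan of matching a quadratic lower bound by a small-gain argument also appears in~\cite{Tian}.

Section~\ref{sec:bg} fixes the setting. Section~\ref{sec:qp} contains the main results, Section~\ref{sec:dist} applies them to networks, and Section~\ref{sec:num} gives examples. Section~\ref{sec:concl} lists what remains open. The proofs are in the Appendix.

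\section{Background}\label{sec:bg}

\subsection{Notation}
We write $\Ran(\cdot)$ for the range of a matrix, $\|\cdot\|$ for the Euclidean norm, and $(a)_+=\max\{a,0\}$. The matrices $E$ and $F$ have full column rank, and $E$ has $n$ columns. Any constraint scaling is absorbed into them. Let $\Pi$ be the orthogonal projector onto $\Ran(F)$. The generalized eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $(E^\top(2\Pi-I)E,\,E^\top E)$ lie in $[-1,1]$, and $s=\dim(\Ran(E)\cap\Ran(F))$ of them equal one. We assume $1\le s<n$ and $\ls>-1$. Given $0<\mu\le L$, set
\begin{equation}\label{eq:const}
\kappa=\frac L\mu,\quad t_1=\frac{1-\ls}2,\quad t_2=\frac{1-\lambda_1}2,\quad \tau=\sqrt{\frac{t_1}{1-t_1}},\quad \sigma_0=\sqrt{\frac{t_1}{\kappa-1+t_1}} .
\end{equation}

\subsection{The ADMM method}
Consider a feasible problem
\begin{equation}\label{eq:prob}
\underset{x,z}{\text{minimize}}\ \ f(x)+c^\top z\qquad\text{subject to}\ \ Ex+Fz=b .
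\end{equation}
\begin{assumption}\label{as:f}
The functions $f(x)-\frac\mu2\|Ex\|^2$ and $\frac L2\|Ex\|^2-f(x)$ are convex.
\end{assumption}
For $f(x)=\frac12x^\top Qx+q^\top x$, this means $\mu E^\top E\preceq Q\preceq LE^\top E$. Every $Q\succ0$ satisfies such bounds, and the setting of~\cite{TGSSJ} is $\kappa=1$. The relaxed ADMM iterations are
\begin{equation}\label{eq:admm}
\begin{aligned}
x^{k+1}&=\operatorname*{argmin}_x\ f(x)+\tfrac\rho2\|Ex+Fz^k-b+u^k\|^2,\\
y^{k+1}&=\alpha Ex^{k+1}-(1-\alpha)(Fz^k-b),\\
z^{k+1}&=\operatorname*{argmin}_z\ c^\top z+\tfrac\rho2\|y^{k+1}+Fz-b+u^k\|^2,\\
u^{k+1}&=u^k+y^{k+1}+Fz^{k+1}-b .
\end{aligned}
\end{equation}
The $z$-update gives $F^\top u^k=-c/\rho$ for $k\ge1$, and we assume this for $k=0$ too. Let $(x^\star,z^\star,\rho u^\star)$ be a primal-dual solution. A tilde denotes the deviation of an iterate from $(x^\star,z^\star,u^\star)$.

Table~\ref{tab} shows two regimes in which the optimal parameters are especially simple.

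\begin{table}[ht]
\caption{Minimax parameters and factor for $\ls\ge0$ (Corollary~\ref{cor:closed}).}\label{tab}
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|ccc|}\hline
Case & $\rho^\star$ & $\alpha^\star$ & $\Phi^\star$\\\hline
$\kappa(1-\ls)\ge8$ & $\mu/\sigma_0$ & $(1-\Phi^\star)(1+1/\sigma_0)$ & $\dfrac{1-\sigma_0}{1+\sigma_0-\sigma_0^2/t_1}$\\
$\lambda_1=-1$, $(2\kappa-1)\tau^2\le4$ & $\mu\sqrt{\dfrac{2\kappa-1}{1-\ls^2}}$ & $1+\Phi^\star$ & $\dfrac1{1+2\tau/\sqrt{2\kappa-1}}$\\[2mm]\hline
\end{tabular}
\end{table}

\section{ADMM for equality-constrained problems}\label{sec:qp}

After a linear change of the variable $x$, we may assume that $E^\top E=I$ and that $T=E^\top(I-\Pi)E$ is diagonal. Its entries $(1-\lambda_i)/2$ lie in $\{0\}\cup[t_1,t_2]$, and $0,t_1,t_2$ all occur. Define
\[
\xi^k=-E^\top F\tilde z^k\in\Ran(I-T),\qquad \zeta^k=E^\top\tilde u^k\in\Ran(T),\qquad \gamma^k=\frac{\nabla f(x^k)-\nabla f(x^\star)}\rho .
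\]
Since $\Pi\tilde u^k=0$, the iterations give $F\tilde z^{k+1}=(1-\alpha)F\tilde z^k-\alpha\Pi E\tilde x^{k+1}$ and $\tilde u^{k+1}=\tilde u^k+\alpha(I-\Pi)E\tilde x^{k+1}$. Therefore
\begin{equation}\label{eq:red}
\tilde x^{k+1}+\gamma^{k+1}=\xi^k-\zeta^k,\quad
\xi^{k+1}=(1-\alpha)\xi^k+\alpha(I-T)\tilde x^{k+1},\quad
\zeta^{k+1}=\zeta^k+\alpha T\tilde x^{k+1}.
\end{equation}
For quadratic $f$ we have $\gamma^k=H\tilde x^k$ with $H=Q/\rho$. The spectrum of $H$ lies in $[h_-,h_+]$, where $h_-=\mu/\rho$ and $h_+=L/\rho$. Then~\eqref{eq:red} defines a linear map $M$ on $\mathbf R^n\times\Ran(T)$. Its spectral radius $\Phi(\alpha,\rho,Q)$ is the \emph{convergence factor}.

\begin{lem}\label{lem:pencil}
The eigenvalues of $M$ are the numbers $\phi\ne1$ at which
\[
\mathcal P(\phi)=(1-\phi)^2(I-T)-(1-\phi)(\alpha-1+\phi)H+(\alpha-1+\phi)^2T
\]
is singular. Moreover $\limsup_k\|\tilde x^k\|^{1/k}\le\Phi$. If $\lambda_1>-1$, equality holds for some initial point.
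\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:pencil}.\end{IEEEproof}

When $H=hI$, the matrix $\mathcal P$ is diagonal with entries
\[
P_{t,h}(\phi)=(1-t)(1-\phi)^2-h(1-\phi)(\alpha-1+\phi)+t(\alpha-1+\phi)^2 .
\]
Up to the leading coefficient $1+h$, these are the polynomials of~\cite[Theorem~2]{TGSSJ}. Thus $\Phi$ extends the quantity optimized there.

\begin{problem}\label{prob}
Let $\bar\Phi(\alpha,\rho)$ be the maximum of $\Phi(\alpha,\rho,Q)$ over $\mu E^\top E\preceq Q\preceq LE^\top E$. Find $\bar\Phi$, its minimum $\Phi^\star$ over $\alpha>0$ and $\rho>0$, and a minimizer $(\alpha^\star,\rho^\star)$.
\end{problem}

Let $\Psi(\alpha,\rho)$ be the largest modulus among the numbers
\begin{equation}\label{eq:vertices}
1-\frac{\alpha h}{1+h}\quad\text{and the roots of }P_{t_1,h}\text{ and }P_{t_2,h},\qquad h\in\{h_-,h_+\}.
\end{equation}
All of them are eigenvalues for $Q=\mu E^\top E$ or $Q=LE^\top E$, so $\Psi\le\bar\Phi$. The next theorem shows that no other Hessian is slower, whether or not it commutes with $T$.

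\begin{thm}\label{thm:vertex}
For all $\rho>0$ and $\alpha\ge1$, we have $\bar\Phi(\alpha,\rho)=\Psi(\alpha,\rho)$. For $0<\alpha<1$, we have $\bar\Phi(\alpha,\rho)\ge\Psi(\alpha,\rho)>\Psi(1,\rho)$, and $\Psi(1,\rho)<1$.
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:vertex}.\end{IEEEproof}

\subsection{Optimal parameter selection}
By Theorem~\ref{thm:vertex}, it suffices to minimize $\Psi$. We use the following standard test.
\begin{proposition}[Jury~\cite{Jury}]\label{prop:jury}
Let $P$ be a real quadratic with leading coefficient $a>0$, and let $r>0$. Both roots satisfy $|\phi|\le r$ if and only if $P(r)\ge0$, $P(-r)\ge0$ and $P(0)\le ar^2$. The same equivalence holds with all inequalities strict.
\end{proposition}

For a target factor $r\in(0,1)$ and $\alpha>1-r^2$, introduce the coordinates
\begin{equation}\label{eq:coord}
\sigma=\frac{1-r}{\alpha-1+r},\qquad \eta=\frac{\alpha-1-r}{1+r}.
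\end{equation}
They range over $\sigma>0$, $\eta>-1$, $|\sigma\eta|<1$, and are inverted by
\begin{equation}\label{eq:inv}
J=\frac{\sigma(1+\eta)}{1+\sigma},\qquad r=\frac{1-J}{1+J},\qquad \alpha=(1+r)(1+\eta).
\end{equation}
Minimizing $r$ thus means maximizing $J(\sigma,\eta)$. Define
\begin{equation}\label{eq:gl}
g_t(w)=(1-t)w+\frac tw,\qquad
\ell_t=\frac{1-r^2-t\alpha(2-\alpha)}{\alpha-1+r^2}=\frac{2((1-t)\sigma+t\eta)}{1+\sigma\eta}.
\end{equation}
Put $\ell=\max\{\sigma,\ell_{t_1},\ell_{t_2}\}$ and $U=g_{t_1}(\sigma)$. Put $V=\min\{1/\eta,\,g_{t_2}(1/\eta)\}$ if $\eta>0$, and $V=\infty$ otherwise.

\begin{lem}\label{lem:feas}
$\Psi(\alpha,\rho)\le r$ if and only if $\sigma\le1$, $\ell\le h_-$ and $h_+\le\min\{U,V\}$.
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:feas}.\end{IEEEproof}

For $0<\sigma\le\bar\sigma:=\min\{\tau,\sigma_0\}$, let $\eta_A(\sigma)=\min\{\eta_1,\eta_2,\eta_3,\eta_4\}$, where
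\[
\eta_j=\frac{U-2\kappa(1-t_j)\sigma}{2\kappa t_j-\sigma U}\ \ (j=1,2),\qquad
\eta_3=\frac{2(1-t_2)}{U+\sqrt{(U^2-4t_2(1-t_2))_+}},\qquad \eta_4=\frac1U .
\]
If $\kappa=1$ and $t_j=t_1$, the term $\eta_j$ is omitted. The main result excludes only the case $\kappa=1$, $\lambda_1=\ls=0$, in which $\alpha=2$ and $\rho=\mu$ give the factor zero.

\begin{thm}\label{thm:opt}
Consider the following points $(\sigma,\eta)$.
\begin{itemize}
\item[A:] $(\sigma_A,\eta_A(\sigma_A))$, where $\sigma_A$ maximizes $J(\sigma,\eta_A(\sigma))$ over $(0,\bar\sigma]$. This function is unimodal and its maximizer is unique.
\item[B:] If $\ls<-\lambda_1<1$, the point
\[
\sigma=\eta=\sqrt{\frac{1-\vartheta}{1+\vartheta}},\qquad \vartheta=\frac{|\lambda_1|+\sqrt{\lambda_1^2+4\kappa(\kappa-1)}}{2\kappa}.
\]
\item[C:] If $-1<\lambda_1\le\ls<0$, let $\omega$ be the smaller root of
\begin{equation}\label{eq:omega}
(1-\lambda_1)\,\omega(\omega-\ls)=(1-\ls)(2\kappa\omega-1-\lambda_1).
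\end{equation}
Take $\sigma=\sqrt{(1-\ls)\omega/(\omega-\ls)}$ and $\eta=\omega/\sigma$, provided that $\sigma\le\sigma_0$.
\end{itemize}
Among these points choose one with the largest $J$. With all quantities evaluated there, Problem~\ref{prob} is solved by
\[
\Phi^\star=\frac{1-J}{1+J},\qquad \alpha^\star=(1+\Phi^\star)(1+\eta),\qquad \rho^\star=\frac\mu\ell .
\]
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:opt}.\end{IEEEproof}

In general, point A requires a scalar search on an explicit unimodal function. In the following cases it does not.

\begin{cor}\label{cor:closed}
\begin{enumerate}
\item[i)] If $\ls\ge0$ and $\kappa(1-\ls)\ge8$, the first row of Table~\ref{tab} is optimal for every value of $\lambda_1$.
\item[ii)] If $\ls\ge0$ and $\lambda_1=-1$, point A is optimal and $\sigma_A=\max\{\tau/\sqrt{2\kappa-1},\min\{\hat\sigma,\sigma_0\}\}$. Here $\hat\sigma$ is the positive root of
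\[
\Gamma(\sigma)=\sigma^4+2(\kappa+1)\tau^2\sigma^2+4\kappa\tau^2\sigma-(2\kappa-1)\tau^4 .
\]
For $(2\kappa-1)\tau^2\le4$, this gives the second row of Table~\ref{tab}.
\item[iii)] If $\kappa=1$ and $\lambda_1\le0$, then $\sigma_A=\bar\sigma$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}See Appendix~\ref{app:closed}.\end{IEEEproof}

In case iii), point A gives the parameters of~\cite[Theorem~4]{TGSSJ}. Points B and C can be strictly better, as Section~\ref{sec:num} shows.

\begin{rem}
The component of $F\tilde z^k$ in $\Ran(F)\cap\Ran(E)^\perp$ does not affect $x^k$. It is multiplied by $1-\alpha$ at each step. To count this factor too, put $\lambda_1=-1$ in the formulas. This adds exactly the constraint $\alpha-1\le r$ to Lemma~\ref{lem:feas}. When $\lambda_1=-1$, the factor $\Phi$ already includes $|1-\alpha|$, as in~\cite{TGSSJ}.
\end{rem}

\subsection{Non-quadratic objectives}
The next result covers every $f$ satisfying Assumption~\ref{as:f}. No second derivatives are needed.

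\begin{thm}\label{thm:nonlinear}
\begin{enumerate}
\item[i)] Let $\kappa\ge2$ and $\ls\ge0$. Put
\[
\sigma=\frac\tau{\sqrt{3\kappa-1}},\qquad r=\frac1{1+2\sigma},\qquad \alpha=1+r,\qquad \rho=\frac\mu{3(1-t_1)\sigma}.
\]
Then, for all $k\ge0$,
\[
\|E(x^{k+1}-x^\star)\|\le4r^k\big(\|F(z^0-z^\star)\|^2+\|u^0-u^\star\|^2\big)^{1/2}.
\]
\item[ii)] Fix $\alpha\in[1,2)$ and put $r=1-\alpha\sigma_0/(1+\sigma_0)$. Suppose that $\kappa>8$ and
\begin{equation}\label{eq:large}
(\kappa-8)\,\sigma_0\,\frac{r^2-(\alpha-1)^2}{\alpha-1+r^2}\ge6 .
\end{equation}
Then
\[
\min_{\rho>0}\ \sup_{f,\,z^0,\,u^0}\ \limsup_{k\to\infty}\|x^k-x^\star\|^{1/k}=r,
\]
and the minimum is attained at $\rho=\mu/\sigma_0$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:nonlinear}.\end{IEEEproof}

Condition~\eqref{eq:large} holds for all large $\kappa$. For standard ADMM, where $\alpha=1$, it reads $(\kappa-8)\sigma_0\ge6$, and the exact minimax factor is then $1/(1+\sigma_0)$.

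Part i) is sharp up to a constant when $\lambda_1\le0\le\ls$. It gives $1-r\ge0.4\sqrt{(1-\ls)/\kappa}$. On the other hand, \eqref{eq:bounds} below gives $\sigma\le\sigma_0$ and $\eta\le1$ at the optimum, so
\[
1-\Phi^\star\le2J\le4\sigma_0\le4\sqrt{(1-\ls)/\kappa}.
\]

\section{ADMM for distributed optimization}\label{sec:dist}

Let the nodes of a connected graph with at least three nodes hold costs $f_i$ on $\mathbf R^{n_x}$. We use the edge-variable formulation of~\cite{TGSSJ}. Each edge $\{i,j\}$ has a weight $A_{ij}=A_{ji}>0$ and imposes $\sqrt{A_{ij}}\,(x_l-z_{\{i,j\}})=0$ for $l\in\{i,j\}$. A loop of weight $A_{ii}\ge0$ imposes one such constraint. With $D=\operatorname{diag}(A\mathbf 1)$, we have
\[
E^\top E=D\otimes I_{n_x},\qquad E^\top(2\Pi-I)E=A\otimes I_{n_x}.
\]
So the $\lambda_i$ are the generalized eigenvalues of $(A,D)$, each repeated $n_x$ times. One iteration takes one exchange between neighbors.

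For quadratic costs, Assumption~\ref{as:f} is the local condition $\mu D_{ii}I\preceq Q_i\preceq LD_{ii}I$. The two extreme Hessians in Theorem~\ref{thm:vertex} are block diagonal, so they belong to distributed problems. Hence Theorems~\ref{thm:vertex} and~\ref{thm:opt} are exact for each fixed weighted graph. The weights need not be matched to the local Hessians, and the objective need not be modified.

\begin{cor}\label{cor:net}
Let every $f_i$ be $m$-strongly convex with $\kappa m$-Lipschitz gradient, where $\kappa\ge2$. Let $\chi$ be the ratio of the largest to the smallest positive eigenvalue of the weighted Laplacian $\mathcal L$. Choose loops so that $D=\lambda_{\max}(\mathcal L)I$. Then the bound in Theorem~\ref{thm:nonlinear}\,i) holds with
\[
r=\Big(1+\frac2{\sqrt{(2\chi-1)(3\kappa-1)}}\Big)^{-1}.
\]
\end{cor}
\begin{IEEEproof}
The loop weights are nonnegative because $\mathcal L_{ii}\le\lambda_{\max}(\mathcal L)$. Since $D-A=\mathcal L$, we get $\ls=1-1/\chi\ge0$ and $\tau^2=1/(2\chi-1)$. Assumption~\ref{as:f} holds with $\mu=m/\lambda_{\max}(\mathcal L)$ and $L=\kappa\mu$.
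\end{IEEEproof}

Thus $O(\sqrt{\kappa\chi}\log(1/\varepsilon))$ communication rounds reduce the error bound by a factor $\varepsilon$. This improves the orders in~\cite{Shi,MO}. It equals the order of the lower bound proved in~\cite{Scaman} for black-box decentralized methods.

\section{Numerical examples}\label{sec:num}
The values below are obtained by evaluating the formulas above.

\emph{Complete graph on six nodes, $\kappa=1$.} Here $\lambda_1=\ls=-0.2$. The rule of~\cite{TGSSJ} gives $\rho=\mu$, $\alpha=1.818$ and the factor $0.0909$. Point C has $\omega=0.8$ and gives $\rho^\star=1.021\mu$, $\alpha^\star=1.913$ and $\Phi^\star=0.0532$.

\emph{Nearly symmetric spectrum, $\kappa=1$.} For $\ls=0.5$ and $\lambda_1=-0.51$, the rule of~\cite{TGSSJ} gives the factor $0.289$. Point B gives $\alpha^\star=2$ and $\Phi^\star=0.274$.

\emph{Cycle on twenty nodes, $\kappa=10$.} Here $\lambda_1=-1$ and $\ls=\cos(\pi/10)$. Table~\ref{tab} gives $\rho^\star=14.1\mu$, $\alpha^\star=1.932$ and $\Phi^\star=0.932$. For arbitrary smooth strongly convex costs, Theorem~\ref{thm:nonlinear}\,i) guarantees the factor $0.9445$.

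\section{Conclusions and future work}\label{sec:concl}
For quadratic programs with Hessians between two bounds, we found the exact worst-case factor of ADMM for $\alpha\ge1$ and the globally optimal pair $(\alpha,\rho)$. For non-quadratic objectives, the result is exact for fixed $\alpha$ under~\eqref{eq:large}. The optimum over both parameters on that larger class is determined only up to a constant in $1-r$, and its exact value remains open. We have also not optimized the edge weights, which now affect both $\kappa$ and the spectrum.

\appendix

\subsection{Proof of Lemma~\ref{lem:pencil}}\label{app:pencil}
On all of $\mathbf R^{2n}$, the recursion~\eqref{eq:red} has the matrix
\[
\begin{bmatrix}(1-\alpha)I&0\\0&I\end{bmatrix}+\alpha\begin{bmatrix}I-T\\T\end{bmatrix}(I+H)^{-1}\begin{bmatrix}I&-I\end{bmatrix}.
\]
By the identity $\det(I-XY)=\det(I-YX)$, its characteristic polynomial is $\det\mathcal P(\phi)/\det(I+H)$. It leaves $\mathbf R^n\times\Ran(T)$ invariant and induces the identity on the quotient.

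A fixed point of $M$, with output $x=(I+H)^{-1}(\xi-\zeta)$, satisfies $Tx=0$, $\xi=x$ and $Hx=-\zeta\in\Ran(T)$. Then $x^\top Hx=0$, so the fixed point is zero. This proves the first claim, and the upper bound follows.

If $\lambda_1>-1$, every $(\xi^0,\zeta^0)\in\mathbf R^n\times\Ran(T)$ comes from some initial point. An eigenvector with zero output has $\phi\zeta=\zeta$ and $\xi=\zeta$, which is impossible. So the real or imaginary part of a dominant eigenvector gives equality.

\subsection{Proof of Theorem~\ref{thm:vertex}}\label{app:vertex}
For $\phi\notin\{1,1-\alpha\}$, put
\begin{equation}\label{eq:w}
w=\frac{1-\phi}{\alpha-1+\phi},\qquad\text{so that}\qquad \phi=\frac{1+(1-\alpha)w}{1+w}.
\end{equation}
Then $P_{t,h}(\phi)=0$ is equivalent to $g_t(w)=h$. For $h>0$, the solutions $w$ have positive real part and do not depend on $\alpha$. By~\eqref{eq:w}, $|\phi|<1$ at $\alpha=1$, and $|\phi|$ is strictly larger for $\alpha<1$. The same holds for the root $1-\alpha$ that occurs when $t=1$. This proves the claims about $\alpha<1$ and $\Psi(1,\rho)$.

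Now let $\alpha\ge1$. Suppose that some $H$ in the class has an eigenvalue $\phi$ of $M$ with $r:=|\phi|>\Psi$.

\emph{Step 1: scalar problems.} The strict conditions of Proposition~\ref{prop:jury} hold for $P_{t,h}$ at the four corners of $[t_1,t_2]\times[h_-,h_+]$. They are affine in $t$ and in $h$ separately, so they hold on the whole rectangle. Also, $1-\alpha h/(1+h)$ is monotone in $h$. Therefore
\begin{equation}\label{eq:notroot}
P_{t,h}(\phi)\ne0\qquad\text{for all }t\in\{0\}\cup[t_1,t_2]\text{ and }h\in[h_-,h_+].
\end{equation}
In particular $\phi\ne1-\alpha$, since $\mathcal P(1-\alpha)=\alpha^2(I-T)$ is singular only if $t_2=1$, and $P_{1,h}(1-\alpha)=0$.

\emph{Step 2: a moment inequality.} Take a unit vector $v$ with $\mathcal P(\phi)v=0$, that is, $Hv=((1-T)w+T/w)v$ with $1$ denoting the identity. Let $\mathsf t$ be a random variable that takes the value $T_{ii}$ with probability $|v_i|^2$. Define
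\[
\psi(a)=|a|^2-(h_-+h_+)\operatorname{Re}a+h_-h_+ .
\]
Since $(H-h_-I)(H-h_+I)\preceq0$, we have
\begin{equation}\label{eq:moment}
\mathbb E\,\psi(g_{\mathsf t}(w))\le0 .
\end{equation}
If $w$ is real, then some $g_{T_{ii}}(w)$ lies in $[h_-,h_+]$, contradicting~\eqref{eq:notroot}. So $w$ and $\phi$ are not real.

Put $t=\mathbb E\,\mathsf t$ and $h=v^*Hv\in[h_-,h_+]$. Then $g_t(w)=h$. Taking imaginary parts gives $|w|^2=t/(1-t)$, and~\eqref{eq:notroot} forces $0<t<t_1$.

The roots of $P_{t,h}$ are $\phi$ and $\bar\phi$, so $P_{t,h}(0)=(1+h)r^2$. This says $h=\ell_t$, with $\ell_t$ given by the first expression in~\eqref{eq:gl}. The strict Jury condition at $(t_1,h_-)$ says $\ell_{t_1}<h_-$. Hence $\ell_t>\ell_{t_1}$, which forces $\alpha<2$. Then $\ell_t>0$ forces $r<1$. With $\sigma$ as in~\eqref{eq:coord}, the inequality $r>\Psi$ now gives
\begin{equation}\label{eq:strict}
\sigma<h_-,\qquad \ell_{t_1}<h_-,\qquad h_+<g_{t_1}(\sigma).
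\end{equation}
By~\eqref{eq:w} we have $|w|\ge\sigma$. Thus $t\in[t_0,t_1)$, where $t_0=\sigma^2/(1+\sigma^2)$.

\emph{Step 3: the variance.} The function $t'\mapsto\psi(g_{t'}(w))$ is quadratic with leading coefficient $|w-1/w|^2$. Because $w$ and $\bar w$ are the roots of $(1-t)w^2-\ell_tw+t$, this coefficient equals $(1-\ell_t^2)/(t(1-t))$. Since $\mathsf t(\mathsf t-t_1)\ge0$, the variance of $\mathsf t$ is at least $t(t_1-t)$, with equality if $\mathsf t\in\{0,t_1\}$. So~\eqref{eq:moment} gives $\Xi(t)\le0$, where
\[
\Xi(t):=\psi(\ell_t)+(1-\ell_t^2)\frac{t_1-t}{1-t}
=1+h_-h_+-(h_-+h_+)\ell_t-(1-t_1)\frac{1-\ell_t^2}{1-t}.
\]

\emph{Step 4: $\Xi$ is positive on $[t_0,t_1]$.} Regard $t$ as a variable, with $\alpha$ and $r$ fixed. Since $\ell_t$ is affine in $t$, the quotient $(1-\ell_t^2)/(1-t)$ equals $(1-\ell_1^2)/(1-t)$ plus an affine function. Here
\[
\ell_1=\frac{(\alpha-1)^2-r^2}{\alpha-1+r^2}\in[-1,1],
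\]
because $1\le\alpha<2$. Hence $\Xi$ is concave on $[t_0,t_1]$.

At the right endpoint, $\Xi(t_1)=\psi(\ell_{t_1})>0$ by~\eqref{eq:strict}. At the left endpoint, $\ell_{t_0}=2\sigma/(1+\sigma^2)$, so $\sigma$ is a double root of $(1-t_0)w^2-\ell_{t_0}w+t_0$. The computation of Step 3 therefore applies to $w=\sigma$ and to the distribution on $\{0,t_1\}$ with mean $t_0$. It gives
\[
\Xi(t_0)=\Big(1-\frac{t_0}{t_1}\Big)\psi(\sigma)+\frac{t_0}{t_1}\,\psi(g_{t_1}(\sigma)),
\]
which is positive by~\eqref{eq:strict}. By concavity $\Xi>0$ on $[t_0,t_1]$, contradicting Step 3.

\subsection{Proof of Lemma~\ref{lem:feas}}\label{app:feas}
Direct substitution gives the following equivalences for $h>0$.
\begin{itemize}
\item $P_{t,h}(r)\ge0$ if and only if $h\le g_t(\sigma)$.
\item $P_{t,h}(-r)\ge0$ if and only if $\eta\le0$ or $h\le g_t(1/\eta)$.
\item $P_{t,h}(0)\le(1+h)r^2$ if and only if $h\ge\ell_t$.
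\item $|1-\alpha h/(1+h)|\le r$ if and only if $h\ge\sigma$ and $h\eta\le1$.
\end{itemize}
The inequalities $\sigma\le h\le g_{t_1}(\sigma)$ force $\sigma\le1$, and then $g_{t_2}(\sigma)\ge U$. For $\eta>0$, the function $g_t(1/\eta)$ is affine in $t$, so $g_{t_1}(1/\eta)\ge V$. The lemma follows from Proposition~\ref{prop:jury}.

\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
Call $(\sigma,\eta)$ \emph{admissible} if $0<\sigma\le1$, $\eta>-1$, $\sigma\eta<1$ and $\kappa\ell\le\min\{U,V\}$. By Lemma~\ref{lem:feas}, these are exactly the points for which some $\rho$ gives $\Psi\le r$, and $\rho=\mu/\ell$ is such a choice. By Theorem~\ref{thm:vertex}, it suffices to maximize $J$ over admissible points. Such points exist because $\Psi(1,\rho)<1$.

\emph{Step 1: a maximizer exists.} We have
\begin{align*}
(1+\sigma\eta)(g_t(\sigma)-\ell_t)&=(1-\sigma\eta)\big(t/\sigma-(1-t)\sigma\big),\\
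(1+\sigma\eta)(g_t(1/\eta)-\ell_t)&=(1-\sigma\eta)\big((1-t)/\eta-t\eta\big).
\end{align*}
Also, $\kappa\sigma\le U$ is equivalent to $\sigma\le\sigma_0$. So every admissible point satisfies
\begin{equation}\label{eq:bounds}
\sigma\le\bar\sigma,\qquad \eta\le\sqrt{(1-t_2)/t_2}.
\end{equation}
Along a maximizing sequence, $\sigma$ and $1+\eta$ therefore stay in compact subsets of $(0,\infty)$. A limit point is admissible unless $\sigma\eta=1$. In that case $\ell_{t_1}=U\ge\sigma$, while $\kappa\ell_{t_1}\le1/\eta=\sigma$. This gives $\kappa=\sigma=\eta=1$, and then~\eqref{eq:bounds} gives $t_1=t_2=1/2$, the excluded case.

\emph{Step 2: admissible points with $U\le V$.} Let $\sigma\le\bar\sigma$, so that $\sigma U\le2t_1$. Then $\kappa\ell_{t_j}\le U$ is equivalent to $\eta\le\eta_j$. If $\kappa=1$ and $t_j=t_1$, it holds automatically by the first identity of Step 1.

For $\eta>0$, the condition $U\le V$ means $\eta\le\eta_4$ and $t_2\eta^2-U\eta+1-t_2\ge0$. The last inequality holds whenever $\eta\le\eta_3$. Conversely, together with~\eqref{eq:bounds} it implies $\eta\le\eta_3$. Indeed, if the quadratic has real roots, then $\eta_3$ is the smaller one and $\sqrt{(1-t_2)/t_2}$ is their geometric mean. If it has none, then $\eta_3>\sqrt{(1-t_2)/t_2}$.

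Moreover $\sigma\eta_A\le\sigma/U\le1$. Equality would require $\sigma=1$, $\kappa=1$, $t_1\ge1/2$ and $\eta_3=(1-t_2)/t_2\ge1$, which is again the excluded case. So the admissible points with $U\le V$ are those with $0<\sigma\le\bar\sigma$ and $-1<\eta\le\eta_A(\sigma)$. Since $J$ increases with $\eta$, we must maximize $\min_jJ_j$, where $J_j(\sigma)=J(\sigma,\eta_j(\sigma))$. This minimum is continuous, less than one, positive for small $\sigma$, and tends to zero as $\sigma\to0$.

The functions $J_3$ and $J_4$ increase strictly, because $U$ decreases on $(0,\tau]$. For $j=1,2$,
\begin{equation}\label{eq:Jj}
1-J_j=\frac{2(\kappa t_j-t_1)+2\big(\kappa(1-t_j)-(1-t_1)\big)\sigma^2}{(1+\sigma)\big(2\kappa t_j-t_1-(1-t_1)\sigma^2\big)} .
\end{equation}
For $\epsilon>0$, the inequality $J_j\ge1-\epsilon$ therefore says that a certain cubic in $\sigma$ is nonnegative. This cubic has a positive linear coefficient and a negative leading coefficient, so on $(0,\infty)$ it first increases and then decreases. Thus, at every level below one, $\min_jJ_j$ has an interval as its superlevel set and a finite level set. It is therefore unimodal with a unique maximizer, which gives point A.

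\emph{Step 3: a maximizer with $V<U$.} Such a point has $\eta>0$, $t_2<1$ by~\eqref{eq:bounds}, and $\sigma<1$ because $\sigma\le V<U$. Near it, admissibility reduces to $\kappa\ell\le V$. No nearby point with the same $J$ satisfies this inequality strictly, since $\eta$ could then be increased. In particular $\kappa\ell=V$. Put $\omega=\sigma\eta$.

Suppose that $\eta>\sigma$. Then $\ell=\ell_{t_2}$, and the constraint reads
\[
\frac{2\kappa\,((1-t_2)\omega+t_2\eta^2)}{1+\omega}\le\min\{1,\ 1-t_2+t_2\eta^2\}.
\]
Decrease $\eta$ slightly while keeping $\omega$ fixed. The constraint is preserved, because $2\kappa/(1+\omega)>1$. But $\sigma$ grows, so $J=1-(1-\omega)/(1+\sigma)$ increases, a contradiction. Hence $\eta\le\sigma<1$ and $V=g_{t_2}(1/\eta)$.

Suppose that $\eta=\sigma$. Then $V<U$ means $\ls<-\lambda_1$. With $\vartheta=(1-\sigma^2)/(1+\sigma^2)$, the equation $\kappa\ell=V$ becomes $\kappa(1-\vartheta^2)=1+\lambda_1\vartheta$. Its only root in $(0,1)$ gives point B. The same computation shows that B is admissible whenever it is listed.

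Finally, suppose that $\eta<\sigma$, so that $\ell=\max\{\sigma,\ell_{t_1}\}$. On the curve where $r$ is constant we have $1/\sigma=\nu+(1+\nu)\eta$, with $\nu=2r/(1-r)>0$. Along this curve, $V-\kappa\sigma$ has the sign of
\[
\big(\nu+(1+\nu)\eta\big)\big((1-t_2)/\eta+t_2\eta\big)-\kappa,
\]
which is strictly convex in $\eta>0$. Similarly, $V-\kappa\ell_{t_1}$ has the sign of
\[
\frac{\nu(1-t_2)}\eta+\text{const}+\nu(t_2-2\kappa t_1)\eta+\big((2+\nu)t_2-2\kappa t_1(1+\nu)\big)\eta^2 .
\]
If the last coefficient is nonnegative, this function is strictly convex. Otherwise $2\kappa t_1>t_2$ and it is strictly decreasing. Neither of the two functions has a local maximum. If only one of the two constraints were active, a small move along the curve would make both strict, which is impossible.

Hence $\sigma=\ell_{t_1}$ and $\kappa\sigma=V$. The first equation is $\sigma^2(\omega-\ls)=(1-\ls)\omega$, and with $\sigma<1$ it gives $\ls<0$. The second then becomes~\eqref{eq:omega}. The left side minus the right side of~\eqref{eq:omega} is positive at $\omega=0$ and nonpositive at $\omega=1$. The product of its roots is at most $1+\lambda_1<1$. So exactly the smaller root lies in $(0,1)$, and the maximizer is point C. Conversely, C satisfies $\omega<\sigma^2<1$, $\ell=\sigma$ and $\kappa\sigma=V$. It is therefore admissible when $\sigma\le\sigma_0$.

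All listed points are admissible, and one of them is a maximizer.

\subsection{Proof of Corollary~\ref{cor:closed}}\label{app:closed}
For $\kappa>1$, equation~\eqref{eq:Jj} gives
\[
1-J_1=\frac{2(\kappa-1)(\tau^2+\sigma^2)}{(1+\sigma)((2\kappa-1)\tau^2-\sigma^2)} .
\]
Logarithmic differentiation shows that $J_1'$ has the sign of $-\Gamma$. The polynomial $\Gamma$ increases on $(0,\infty)$.

i) Here $t_1\le1/2$ and $\kappa t_1\ge4$. Hence $\sigma_0\le\tau$, $\kappa\sigma_0\ge2$ and $\sigma_0^2\le t_1^2/3$. The inequality $\Gamma(\sigma_0)\le0$ is equivalent to
\[
4(1-t_1)(1+\sigma_0)\le\kappa\sigma_0(2-\sigma_0^2/t_1).
\]
It holds because the left side is at most $4-1.6t_1$ and the right side is at least $4-2t_1/3$. So every admissible point has $J\le J_1(\sigma)\le J_1(\sigma_0)$. Moreover
\[
\eta_1(\sigma_0)=-\frac{\ls\,\sigma_0}{2t_1-\sigma_0^2}\in(-1,0].
\]
Thus $(\sigma_0,\eta_1(\sigma_0))$ has $\ell=\sigma_0$ and $V=\infty$, and it is admissible. Substitution in~\eqref{eq:inv} gives the table entry.

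ii) Points B and C are absent. Since $\eta_3=0$ and $\eta_2,\eta_4>0$, we have $\eta_A=\min\{0,\eta_1\}$, with $\eta_1$ omitted if $\kappa=1$. Put $K=2\kappa-1$. For $\sigma\le\tau/\sqrt K$ we have $\eta_A=0$, and $J$ increases with $\sigma$. For larger $\sigma$ we have $J=J_1$. As $\tau/\sqrt K\le\bar\sigma$ and $\hat\sigma<\tau$, the formula for $\sigma_A$ follows. Finally,
\[
\Gamma(\tau/\sqrt K)=(K+1)\tau^3\Big(\frac2{\sqrt K}-\tau\,\frac{K^2-2K-1}{K^2}\Big),
\]
which is nonnegative when $K\tau^2\le4$. In that case $\sigma_A=\tau/\sqrt K$, $\eta=0$ and $\ell=2(1-t_1)\sigma_A$.

iii) The term $\eta_1$ is omitted, and so is $\eta_2$ if $t_2=t_1$. Otherwise
\[
1-J_2=\frac{2(t_2-t_1)(1-\sigma)}{2t_2-t_1-(1-t_1)\sigma^2}.
\]
Its derivative has the sign of $(1-t_1)\sigma(2-\sigma)-2t_2+t_1$, which is at most $1-2t_2\le0$. So all the remaining $J_j$ are nondecreasing, and $\sigma_A=\bar\sigma$.

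\subsection{Proof of Theorem~\ref{thm:nonlinear}}\label{app:nonlinear}
Put $\bar h=(h_++h_-)/2$ and $\delta=(h_+-h_-)/2$. The standard inequality for smooth strongly convex functions~\cite[Theorem~2.1.12]{Nesterov} gives
\begin{equation}\label{eq:sector}
\langle\gamma^k-h_-\tilde x^k,\ \gamma^k-h_+\tilde x^k\rangle=\|\gamma^k-\bar h\tilde x^k\|^2-\delta^2\|\tilde x^k\|^2\le0 .
\end{equation}

\emph{Part i).} The parameters give $h_-=3(1-t_1)\sigma\ge\sigma$ and $h_+=g_{t_1}(\sigma)$. Fix a coordinate $i$, and put $t=T_{ii}$ and $\bar t=1-t$. Write $x=\tilde x_i^{k+1}$, $\gamma=\gamma_i^{k+1}$, $\zeta=\zeta_i^k$ and $\xi_i^k=\bar tX$. If $\bar t=0$, then $\xi_i^k=0$ and the value of $X$ is irrelevant. By~\eqref{eq:red}, the next state is $X^+=\alpha x-rX$ and $\zeta^+=\zeta+\alpha tx$. With $y=\zeta+tx$, and using $\alpha=2r(1+\sigma)$, we get
\begin{align*}
rX+X^+&=\alpha x,& \bar t\,(rX-X^+)&=2r(\gamma+y-\bar t\sigma x),\\
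r\zeta+\zeta^+&=\alpha y,& r\zeta-\zeta^+&=-2r(tx+\sigma y).
\end{align*}

First let $t\ge t_1$, and define $W=\bar t(2\bar t\sigma+t/\sigma)X^2+4\bar tX\zeta+\zeta^2/\sigma$. The four identities give
\begin{align*}
\frac{r^2W-W^+}{2r\alpha}
&=\big((2\bar t\sigma+t/\sigma)x+2y\big)(\gamma+y-\bar t\sigma x)-(2\bar tx+y/\sigma)(tx+\sigma y)\\
&=(\gamma+y-\bar t\sigma x)^2-(\gamma-3\bar t\sigma x)(\gamma-g_t(\sigma)x).
\end{align*}
The interval $[3\bar t\sigma,g_t(\sigma)]$ contains $[h_-,h_+]$. If $\bar h_t$ is its midpoint and $\delta_t$ its half-length, then $|\bar h_t-\bar h|\le\delta_t-\delta$. The Cauchy--Schwarz inequality gives
\[
(\gamma-\bar h_tx)^2/\delta_t\le(\gamma-\bar hx)^2/\delta+(\delta_t-\delta)x^2 .
\]
So $\mathcal W_i=W/\delta_t$ satisfies
\begin{equation}\label{eq:diss}
r^2\mathcal W_i-\mathcal W_i^+\ge-\frac{2r\alpha}\delta\,(\gamma-h_-x)(\gamma-h_+x).
\end{equation}

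If $t=0$, then $\zeta=y=0$, and we take $\mathcal W_i=2X^2$. Now
\[
r^2\mathcal W_i-\mathcal W_i^+=4r\alpha\,x(\gamma-\sigma x)\ge4r\alpha\,x(\gamma-h_-x).
\]
This again implies~\eqref{eq:diss}, because $2\delta x(\gamma-h_-x)+(\gamma-h_-x)(\gamma-h_+x)=(\gamma-h_-x)^2$. Summing~\eqref{eq:diss} over $i$ and using~\eqref{eq:sector}, we see that $\mathcal W=\sum_i\mathcal W_i$ satisfies $\mathcal W^{k+1}\le r^2\mathcal W^k$.

It remains to compare norms. For $t\ge t_1$, put $v_1=\sqrt{\bar t}\,X$, $v_2=\zeta/\sqrt t$ and $\theta=\sigma\sqrt{\bar t/t}$. Then $\theta^2\le1/(3\kappa-1)\le1/5$, and
\[
\mathcal W_i=2\,\frac{(1+2\theta^2)v_1^2+4\theta v_1v_2+v_2^2}{1-2\theta^2}.
\]
This form has trace at most $8$, and its determinant divided by its trace is $1/(1+\theta^2)\ge5/6$. So its eigenvalues lie in $[5/6,8]$. For $t=0$, take $v_1=X$ and $v_2=0$. With $N^k=\sum_i(v_1^2+v_2^2)$, we obtain $N^k\le9.6\,r^{2k}N^0$.

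Monotonicity of $\nabla f$ and Cauchy--Schwarz give $\|\tilde x^{k+1}\|^2\le\|\xi^k-\zeta^k\|^2\le N^k$. The columns of $\Pi E$ are orthogonal with squared norms $1-T_{ii}$, and those of $(I-\Pi)E$ are orthogonal with squared norms $T_{ii}$. Bessel's inequality gives $N^0\le\|F\tilde z^0\|^2+\|\tilde u^0\|^2$, which proves part i).

\emph{Part ii), lower bound.} Here $\sigma=\sigma_0$ in~\eqref{eq:coord}. Fix any $\rho$. If $h_-\le\sigma_0$, then $Q=\mu E^\top E$ has the eigenvalue $1-\alpha h_-/(1+h_-)\ge r$. Otherwise $h_+>\kappa\sigma_0=g_{t_1}(\sigma_0)$, so $P_{t_1,h_+}(r)<0$ and $Q=LE^\top E$ has a real eigenvalue above $r$. These eigenvalues belong to decoupled coordinates with $t<1$. As in Appendix~\ref{app:pencil}, they appear in $\tilde x^k$ for a suitable initial point.

\emph{Part ii), upper bound.} Now $h_-=\sigma$ and $h_+=\kappa\sigma=g_{t_1}(\sigma)$. Put
\[
\epsilon=\frac{r^2-(\alpha-1)^2}{2(\alpha-1+r^2)} .
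\]
Condition~\eqref{eq:large} gives $0<\epsilon\le1/2$, $\eta<0$ and $(h_+-8\sigma)\epsilon\ge3$.

Write $\gamma^k=\bar h\tilde x^k+d^k$, so that $\|d^k\|\le\delta\|\tilde x^k\|$ by~\eqref{eq:sector}. Then~\eqref{eq:red} is a decoupled causal linear system with input $d$ and output $\tilde x$. With $w$ as in~\eqref{eq:w}, the transfer function of a coordinate is $G_t(\phi)=1/(g_t(w)-\bar h)$. We have
\[
\ell_t\le\ell_0=2(\sigma+\epsilon\sigma^2)\le3\sigma<\bar h,\qquad \bar h<g_t(\sigma)\ \text{ for }t\ge t_1,\qquad \eta<0 .
\]
By the strict form of the equivalences in Appendix~\ref{app:feas}, all eigenvalues of this linear system lie in $|\phi|<r$.

Let $|\phi|=r$, and put $p=|w|^2$, $e=\operatorname{Re}w$ and $a=p-\sigma^2\ge0$. By~\eqref{eq:w}, $e=\sigma-\epsilon a$. For $t=0$ this gives $\operatorname{Re}g_0(w)\le h_-$, so $|g_0(w)-\bar h|\ge\delta$. For $t\ge t_1$, put $S=\bar tp+t\ge t$. Then
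\[
S-h_+e\ge(\bar t+h_+\epsilon)a,\qquad p-e^2\le(1+2\sigma\epsilon)a .
\]
Consequently
\[
p\big(|g_t(w)|^2-h_+\operatorname{Re}g_t(w)\big)=S(S-h_+e)-4t\bar t\,(p-e^2)\ge ta\big((h_+-8\sigma)\epsilon-3\big)\ge0 .
\]
So $g_t(w)$ lies outside the open disc with diameter $[0,h_+]$, and again $|g_t(w)-\bar h|\ge\delta$.

Each $G_t$ is nonconstant and analytic on $|\phi|\ge r$, including at infinity, and $\delta|G_t|\le1$ on $|\phi|=r$. Fix $r'>r$. By the maximum principle, there is $\theta<1$ such that $\delta|G_t|\le\theta$ on $|\phi|=r'$ for all coordinates. Define $\|\tilde x\|_N^2=\sum_{k=1}^N(r')^{-2k}\|\tilde x^k\|^2$. Causality and Parseval's identity give
\[
\|\tilde x\|_N\le C+\frac\theta\delta\|d\|_N\le C+\theta\|\tilde x\|_N ,
\]
where $C$ bounds the free response and does not depend on $N$. Hence $\|\tilde x^k\|\le C(r')^k/(1-\theta)$ for all $k\ge1$. Letting $r'\downarrow r$ completes the proof.

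\begin{thebibliography}{19}
\bibitem{Boyd} S.~Boyd, N.~Parikh, E.~Chu, B.~Peleato, and J.~Eckstein, ``Distributed optimization and statistical learning via the alternating direction method of multipliers,'' \emph{Found. Trends Mach. Learn.}, vol.~3, 2011.
\bibitem{TGSSJ} A.~Teixeira, E.~Ghadimi, I.~Shames, H.~Sandberg, and M.~Johansson, ``Optimal scaling of the ADMM algorithm for distributed quadratic programming,'' arXiv:1303.6680.
\bibitem{TGSSJ2} A.~Teixeira, E.~Ghadimi, I.~Shames, H.~Sandberg, and M.~Johansson, ``The ADMM algorithm for distributed quadratic problems: Parameter selection and constraint preconditioning,'' \emph{IEEE Trans. Signal Process.}, vol.~64, 2016.
\bibitem{GB} P.~Giselsson and S.~Boyd, ``Linear convergence and metric selection for Douglas--Rachford splitting and ADMM,'' \emph{IEEE Trans. Autom. Control}, vol.~62, 2017.
\bibitem{Nishihara} R.~Nishihara, L.~Lessard, B.~Recht, A.~Packard, and M.~Jordan, ``A general analysis of the convergence of ADMM,'' in \emph{Proc. ICML}, 2015.
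\bibitem{Iutzeler} F.~Iutzeler, P.~Bianchi, P.~Ciblat, and W.~Hachem, ``Explicit convergence rate of a distributed alternating direction method of multipliers,'' arXiv:1312.1085.
\bibitem{Erseghe} T.~Erseghe, ``New results on the local linear convergence of ADMM: a joint approach,'' arXiv:1907.03823.
\bibitem{Ma} M.~Ma, B.~Li, and G.~B. Giannakis, ``Tight linear convergence rate of ADMM for decentralized optimization,'' arXiv:1905.10456.
\bibitem{ZY} M.~Zhu and Y.~Ye, ``How a small amount of data sharing benefits distributed optimization and learning: The upside of data heterogeneity,'' arXiv:2208.09735.
\bibitem{Shi} W.~Shi, Q.~Ling, K.~Yuan, G.~Wu, and W.~Yin, ``On the linear convergence of the ADMM in decentralized consensus optimization,'' arXiv:1307.5561.
\bibitem{MO} A.~Makhdoumi and A.~Ozdaglar, ``Convergence rate of distributed ADMM over networks,'' arXiv:1601.00194.
\bibitem{FB} G.~Fran\c{c}a and J.~Bento, ``Distributed optimization, averaging via ADMM, and network topology,'' arXiv:2009.02604.
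\bibitem{Scaman} K.~Scaman, F.~Bach, S.~Bubeck, Y.~T. Lee, and L.~Massouli\'e, ``Optimal algorithms for smooth and strongly convex distributed optimization in networks,'' in \emph{Proc. ICML}, 2017.
\bibitem{Kovalev} D.~Kovalev, A.~Salim, and P.~Richt\'arik, ``Optimal and practical algorithms for smooth and strongly convex decentralized optimization,'' arXiv:2006.11773.
\bibitem{Tian} Q.~Tian, L.~Chai, and J.~Xu, ``Exact worst-case convergence rates of distributed gradient tracking methods,'' arXiv:2607.23601.
\bibitem{TM} F.~Tisseur and K.~Meerbergen, ``The quadratic eigenvalue problem,'' \emph{SIAM Rev.}, vol.~43, 2001.
\bibitem{LRP} L.~Lessard, B.~Recht, and A.~Packard, ``Analysis and design of optimization algorithms via integral quadratic constraints,'' \emph{SIAM J. Optim.}, vol.~26, 2016.
\bibitem{Jury} E.~Jury, \emph{Theory and Application of the z-Transform Method}. Krieger, 1974.
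\bibitem{Nesterov} Y.~Nesterov, \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\end{thebibliography}

\end{document}
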